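\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{innerthm}{Theorem}
\newtheorem{innerlem}{Lemma}
\newtheorem{innercor}{Corollary}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newenvironment{lem}[1]{\renewcommand\theinnerlem{#1}\innerlem}{\endinnerlem}
\newenvironment{cor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\newcommand{\co}{\mathcal{O}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of Levin's Dimension Theorems for the Complements of Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Levin's criterion for the complement of finitely many hyperplanes in projective space to contain a set of integral points, or a holomorphic curve, of a given dimension. The criterion turns out to say that the set of defining linear forms is a disjoint union of supports of vectors. One explicit formula in these vectors then produces both the curve and the integral points. As in the original proof, the converse uses the classical $S$-unit lemma and Borel's lemma.
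\end{abstract}

\section{Introduction}
This article gives a short proof, at full strength, of the two main theorems of Levin \cite{Le}. They describe, in terms of partitions of a set of hyperplanes, the dimensions attained by sets of integral points and by holomorphic curves on the complement. They contain the finiteness criterion of Evertse and Gy\H{o}ry \cite{EG}, the criterion of Ru \cite{Ru} for Brody hyperbolicity, and the dimension bound of Fujimoto \cite{Fu} and Green \cite{Gr} for hyperplanes in general position.

Levin's proof is the only earlier one that we know; our comparisons refer to its arXiv version. Its longest step passes from a partition to a linear space of the right dimension. He builds the equations of that space by an induction that maintains four properties, and finds its dimension by comparing two inclusion--exclusion formulas. We show instead that his condition can be tested one block at a time, and that it just supplies one vector for each block. These vectors, with a basis of the common kernel of the forms, are a basis of the required space, so the induction and the dimension formulas disappear. The vectors exist over the ground field, so there is no descent from $\CC$ to a number field. Blocks are merged by adding vectors, and a single density argument serves both theorems.

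Several ingredients are old. Grouping linear forms by proportionality along a curve is the classical way to use Borel's lemma \cite{Fu,Gr}, and our linear spaces extend the classical diagonal lines of an arrangement (see \cite[\S3.10]{Ko}). Lemma \ref{indep} is the standard degeneracy argument, as in \cite[\S3]{Le}, with an iteration replaced by a minimal choice. The second inclusion in \eqref{sandwich} appears in Levin's treatment of general position \cite[\S2]{Le}, though not in his proof of the main theorems. We assume nothing proved in \cite{Le}. The only substantial results we quote are the two classical ones that Levin also quotes, and we use no stronger form of either. Some such input is unavoidable: for three points on $\PP^1$ the theorems already amount to the finiteness theorem for $u+v=1$ in $S$-units and to Picard's theorem.

\section{Results}
Throughout, $\ch$ is a finite nonempty set of hyperplanes in $\PP^n$ with union $|\ch|$, and $\cl$ consists of one defining linear form for each hyperplane. Angle brackets denote complex linear span. The dimension of a subset of $\PP^n$ is that of its Zariski closure, with $\dim\emptyset=-1$. We put
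\[
m=\dim\bigcap_{H\in\ch}H.
\]

Number fields are regarded as subfields of $\CC$. For a number field $K$, the letter $S$ denotes a finite set of places that includes the archimedean ones, and $\co_{K,S}$ is the ring of $S$-integers. A set $R\subset\PP^n(K)\setminus|\ch|$ is \emph{$S$-integral} if each regular function $\varphi$ on $\PP^n_K\setminus|\ch|$ satisfies $a\varphi(R)\subset\co_{K,S}$ for some $a\in K^*$.

Call a partition $\cl=\cl_1\sqcup\dots\sqcup\cl_t$ into nonempty blocks \emph{admissible} if
\begin{equation}\label{levin}
\cl\cap\sum_{j=1}^{t}\Bigl(\spn{\cl_j}\cap\sum_{i\ne j}\spn{\cl_i}\Bigr)=\emptyset.
\end{equation}
Here are the theorems to be proved.

\begin{thm}{1A}[Levin]\label{maina}
Suppose that the forms in $\cl$ have coefficients in a number field $k$. Say that $d$ occurs if, for some number field $K\supset k$ and some $S$, there is an $S$-integral set $R\subset\PP^n(K)\setminus|\ch|$ of dimension $d$. Then $m+1$ occurs, and an integer $d>m+1$ occurs exactly when $\cl$ has an admissible partition with $d-m$ blocks.
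\end{thm}

\begin{thm}{1B}[Levin]\label{mainb}
Suppose that the forms in $\cl$ have complex coefficients. Say that $d$ occurs if there is a holomorphic map $f:\CC\to\PP^n(\CC)\setminus|\ch|$ whose image has dimension $d$. Then $m+1$ occurs, and an integer $d>m+1$ occurs exactly when $\cl$ has an admissible partition with $d-m$ blocks.
\end{thm}

The proof occupies Sections 3 and 4. It shows that one may always take $K=k$, and that \eqref{levin} is equivalent to the simpler condition
\begin{equation}\label{flat}
\cl_j\cap\spn{\cl\setminus\cl_j}=\emptyset\qquad(j=1,\dots,t).
\end{equation}
In particular, admissibility depends only on the matroid of $\cl$, that is, on which subsets of $\cl$ are linearly dependent. Condition \eqref{flat} also reduces the following known consequence to a count.

\begin{cor}{2}[Fujimoto \cite{Fu}, Green \cite{Gr}, Levin \cite{Le}]
Suppose that $\#\ch=r>s$ and that no $s+1$ of the hyperplanes have a common point. In either theorem, every $d$ that occurs is at most $s/(r-s)$. If $s=n$, then $\lfloor n/(r-n)\rfloor$ occurs.
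\end{cor}

\begin{proof}
Here $m=-1$, and any $s+1$ members of $\cl$ span all linear forms. So \eqref{flat} forces each of the $d+1$ blocks to have at least $r-s$ elements, and $(d+1)(r-s)\le r$. If $s=n$, any $n+1$ members of $\cl$ are independent, so every partition into blocks of size at least $r-n$ satisfies \eqref{flat}.
\end{proof}

\section{A Reformulation of the Problem}
Let $F$ be either $\CC$ or a number field $K$, and suppose that the forms in $\cl$ have coefficients in $F$. The \emph{support} of a vector $v\in F^{n+1}$ is
\[
\supp v=\{L\in\cl\mid L(v)\ne0\}.
\]
The vectors with empty support form a vector space $W$ of dimension $m+1$. For an integer $d\ge m+1$, we work with the condition
\begin{equation}\label{cond}
\cl\text{ is the disjoint union of $d-m$ nonempty supports of vectors in }F^{n+1}.
\end{equation}

\begin{thm}{3A}\label{refa}
Let $F=K$ and $d\ge m+1$. Then \eqref{cond} holds if and only if, for some $S$, there is an $S$-integral set in $\PP^n(K)\setminus|\ch|$ of dimension $d$.
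\end{thm}

\begin{thm}{3B}\label{refb}
Let $F=\CC$ and $d\ge m+1$. Then \eqref{cond} holds if and only if some holomorphic map $\CC\to\PP^n(\CC)\setminus|\ch|$ has image of dimension $d$.
\end{thm}

The two classical results that we quote are as follows.

\begin{lem}{4A}[$S$-unit lemma; Evertse \cite{Ev}, van der Poorten--Schlickewei \cite{PS}]\label{unit}
For $q\ge2$, the equation $u_1+\dots+u_q=1$ has only finitely many solutions in $(\co_{K,S}^*)^q$ for which no nonempty subsum of the left side is zero.
\end{lem}

\begin{lem}{4B}[Borel \cite{Bo}]\label{borel}
If nowhere vanishing entire functions $u_1,\dots,u_q$ have sum $1$, then one of them is constant.
\end{lem}

They are used only in the next lemma.

\begin{lem}{5}\label{indep}
Let $R\subset\PP^n(F)\setminus|\ch|$ be a nonempty $S$-integral set, or the image of a holomorphic map $f$ defined on $\CC$. Then there is a vector subspace $Y\subset F^{n+1}$ with $\dim Y\ge\dim R+1$ such that every form in $\cl$ is nonzero on $Y$, and any forms in $\cl$ that are pairwise nonproportional on $Y$ are linearly independent on $Y$.
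\end{lem}

\begin{proof}
For a curve, take the smallest $Y$ with $R\subset\PP(Y)$, so that $R$ lies in no hyperplane of $\PP(Y)$. For integral points, take a minimal $Y$ with $\dim(R\cap\PP(Y))=\dim R$, and replace $R$ by $R\cap\PP(Y)$. The dimension of a finite union is the largest dimension of its members, so now $R$ lies in no finite union of hyperplanes of $\PP(Y)$. In both cases $\emptyset\ne R\subset\PP(Y)\setminus|\ch|$, which gives the first two assertions.

If the last assertion fails, take a shortest linear relation on $Y$ among forms of $\cl$ that are pairwise nonproportional on $Y$, and write it as
\[
L_0=c_1L_1+\dots+c_qL_q,\qquad c_i\in F^*,\quad q\ge2.
\]
The functions $u_i=c_iL_i/L_0$ and their inverses are regular off $|\ch|$, and $\sum u_i=1$ on $R$. After multiplication by $L_0$, each equation
\begin{equation}\label{hyp}
u_i=c\quad(c\in F),\qquad\text{or}\qquad\sum_{i\in I}u_i=0\quad(\emptyset\ne I\subset\{1,\dots,q\}),
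\end{equation}
defines a hyperplane of $\PP(Y)$: the first by nonproportionality, the second because the relation is shortest.

For a curve, Lemma \ref{borel} applied to the $u_i\circ f$ puts $R$ in one of these hyperplanes, a contradiction. For integral points, enlarge $S$ so that the constants $a$ which integrality provides for the $2q$ functions $u_i^{\pm1}$ are $S$-units. Then $u_i(R)\subset\co_{K,S}^*$ for all $i$. Lemma \ref{unit} puts $R$ in finitely many of the hyperplanes \eqref{hyp}, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{refa} and \ref{refb}]
Let $R$ be an $S$-integral set, or the image of a curve, of dimension $d$, and take $Y$ from Lemma \ref{indep}. Let $\cl_1,\dots,\cl_t$ be the classes of $\cl$ under proportionality on $Y$, and pick $L_j\in\cl_j$. The map
\[
(L_1,\dots,L_t):Y\to F^t
\]
has kernel contained in $W$, so $t\ge(d+1)-(m+1)=d-m$. By the lemma it is onto, and a preimage $v_j$ of the $j$th standard basis vector has support $\cl_j$. The supports of $v_1,\dots,v_{d-m-1}$ and of $v_{d-m}+\dots+v_t$ now give \eqref{cond}.

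Conversely, let $v_1,\dots,v_{d-m}$ be vectors as in \eqref{cond}, and let $v_{d-m+1},\dots,v_{d+1}$ be a basis of $W$. For $L\in\supp v_j$ and any scalars $y_i$,
\begin{equation}\label{mono}
L(y_1v_1+\dots+y_{d+1}v_{d+1})=y_jL(v_j).
\end{equation}
Thus a linear relation among the $v_i$ could involve only the basis of $W$. So the $v_i$ are independent, and span a $d$-plane $\Lambda\subset\PP^n$ with homogeneous coordinates $y_i$. Choose distinct primes $p_1,\dots,p_{d+1}$ and put
\[
f(z)=\bigl[\,p_1^zv_1+\dots+p_{d+1}^zv_{d+1}\,\bigr].
\]
By \eqref{mono}, $f$ is a holomorphic map $\CC\to\Lambda\setminus|\ch|$. At $y_i=p_i^N$, a nonzero polynomial in the $y_i$ becomes a sum $\sum c_bb^N$ with nonzero coefficients, where the positive integers $b$ are distinct by unique factorization. For large $N\in\NN$ the largest $b$ dominates, and the sum is not zero. Hence $f(\NN)$ is Zariski-dense in $\Lambda$, and
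\[
\dim f(\NN)=\dim f(\CC)=d.
\]

When $F=K$, it remains to see that $f(\NN)$ is $S$-integral if $S$ contains the places above the $p_i$. A regular function on $\PP^n_K\setminus|\ch|$ is a homogeneous polynomial divided by a product of forms from $\cl$. By \eqref{mono}, its restriction to $\Lambda$ is a Laurent polynomial in the $y_i$ over $K$. Once the denominators of its coefficients are cleared, it takes $S$-integral values at the $S$-units $y_i=p_i^N$.
\end{proof}

\section{Proofs of Main Theorems}
All that is left is to recognize \eqref{cond} as Levin's condition.

\begin{lem}{6}\label{support}
For a partition $\cl=\cl_1\sqcup\dots\sqcup\cl_t$ into nonempty blocks, conditions \eqref{levin} and \eqref{flat} are equivalent, and they hold if and only if every block is the support of a vector in $F^{n+1}$.
\end{lem}

\begin{proof}
Put $A_j=\spn{\cl_j}$, $B_j=\spn{\cl\setminus\cl_j}$ and $U=\sum_i(A_i\cap B_i)$, so that \eqref{levin} reads $\cl\cap U=\emptyset$. Since $A_i\subset B_j$ for $i\ne j$, we have
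\begin{equation}\label{sandwich}
A_j\cap B_j\subset U\subset B_j.
\end{equation}
Intersecting with $\cl_j\subset A_j$ gives $\cl_j\cap U=\cl_j\cap B_j$. So \eqref{levin} is equivalent to \eqref{flat}.

Let $Z_j\subset F^{n+1}$ be the common kernel of the forms in $\cl\setminus\cl_j$. A form with coefficients in $F$ lies in $B_j$ exactly when it vanishes on $Z_j$. Thus $\cl_j\cap B_j=\emptyset$ says that no form in $\cl_j$ vanishes identically on $Z_j$. A vector space over an infinite field is not a finite union of proper subspaces, so this holds exactly when some $v\in Z_j$ has $L(v)\ne0$ for all $L\in\cl_j$, that is, when $\cl_j$ is a support.
\end{proof}

\begin{proof}[Proof of Theorems \ref{maina} and \ref{mainb}]
Let $F$ be any number field $K\supset k$ in the first case, and $\CC$ in the second. By Lemma \ref{support}, condition \eqref{cond} holds exactly when $\cl$ has an admissible partition with $d-m$ blocks. For $d=m+1$ it always holds, since the partition with one block is admissible. Theorems \ref{refa} and \ref{refb} now give all the assertions.
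\end{proof}

\end{document}
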